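# Entropy production bounds on Lyapunov exponents in chemical chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In reversible mass-action networks, the time-averaged entropy production rate is known to be a non-negative sum over stoichiometric cycles. This sum is shown to have a positive lower bound in chaotic regimes. The largest Lyapunov exponent is at most a numerical constant times the squared molecularity times the entropy production rate per molecule of the scarcest species. The constant is the same for all networks and all rate constants. Bounds are also proved for the Kolmogorov-Sinai entropy, the growth of molecular fluctuations, and the efficiency of chemical energy conversion. Examples show that the bound on the largest exponent is optimal up to the constant, and that no size-independent constant exists for the sum of the positive exponents.

**A chaotic reaction amplifies small differences between initial compositions, and it does so while consuming free energy. The first property is measured by Lyapunov exponents and the second by entropy production. The second law requires entropy production to be non-negative, but it does not say how much is needed to sustain a given instability. Fast reactions close to equilibrium can transform matter with little dissipation, so one might expect chaos to be made arbitrarily cheap by tuning the rate constants. This paper proves that it cannot. Each sustained factor of amplification costs a minimum entropy per molecule, fixed by the molecularity of the reactions alone.**

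## I. INTRODUCTION

Chemical chaos was predicted by Rössler in 1976 [1]. It was then obtained in mass-action networks by Willamowski and Rössler [2] and by Gaspard and Nicolis [3]. The reversible versions of such models have a well-defined entropy production, which at stationary states decomposes over the cycles of the stoichiometric matrix [4,5]. In 2020, Gaspard [6] extended this decomposition to time averages in oscillatory and chaotic regimes:

$$\overline\sigma=\sum_c\mathcal A_c\mathcal J_c\ \ge\ 0 . \tag{1}$$

Here $\sigma$ is the entropy production rate per unit volume, with $k_{\rm B}=1$, and $\mathcal A_c$ and $\mathcal J_c$ are the affinity and the mean rate of the cycle $c$. Equation (1) takes the same form for a stable stationary state and for a strange attractor.

Two recent studies connect the stochastic description of these systems with their instability. Matsumoto and Sasa [7] identified the Kolmogorov-Sinai entropy with a rate of loss of mutual information. Tamano and Saito [8] showed that the variance of the entropy production grows exponentially at twice the largest Lyapunov exponent. Neither work bounds the instability by the mean dissipation.

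Relations of that type exist in other settings. In thermostatted systems, dissipation is identified with phase-space contraction and can be bounded using the stability matrix [9]. For Navier-Stokes turbulence, Ruelle [10] and Lieb [11] bounded the Lyapunov exponents by the energy dissipation, with constants depending on the viscosity. For reactions, the classical tool is the Glansdorff-Prigogine criterion [12], which concerns the excess entropy production around a stationary state. We know of no earlier bound on the Lyapunov exponents of chemical chaos in terms of $\overline\sigma$.

The purpose of this paper is to strengthen Eq. (1) into

$$\sum_c\mathcal A_c\mathcal J_c\ \ge\ \frac{x_*\,(\lambda_1+\dots+\lambda_d)}{C\,M^2\sqrt d\,(1+\ln d)} \tag{2}$$

for every $d\ge1$ up to the number of species. Here $\lambda_1\ge\lambda_2\ge\cdots$ are the Lyapunov exponents, $x_*$ is the smallest concentration reached, and $M$ is the molecularity. The constant $C$ is a pure number. It does not depend on the rate constants, the affinities, or the numbers of species and reactions. No hyperbolicity, separation of time scales, or closeness to equilibrium is assumed.

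The paper is organized as follows. Section II introduces the linearized dynamics and treats stationary states. Section III proves a finite-time bound on the amplification of perturbations. Section IV deduces Eq. (2) and its consequences for stochastic processes and energy conversion. Optimality is examined in Sec. V, and Sec. VI concludes.

## II. REACTION NETWORKS AND THEIR INSTABILITY

### A. Kinetic equations and entropy production

We consider $r$ reversible reactions between $s$ intermediate species with positive concentrations $x=(x_j)$. The vectors $\nu_\rho^{(+)}$ and $\nu_\rho^{(-)}$ count the molecules of these species entering and leaving the reaction $\rho$. The concentrations of the chemostatted species are absorbed into the rate constants $k_{\pm\rho}>0$, so that

$$\dot x=\sum_\rho\nu_\rho w_\rho,\qquad w_\rho=w_{+\rho}-w_{-\rho},\qquad w_{\pm\rho}=k_{\pm\rho}\prod_jx_j^{\nu^{(\pm)}_{j\rho}}, \tag{3}$$

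with $\nu_\rho=\nu_\rho^{(-)}-\nu_\rho^{(+)}$. The *molecularity* $M\ge1$ is the largest of the sums $\sum_j\nu_{j\rho}^{(\pm)}$.

Functions and products of vectors are understood componentwise, and a vector multiplying a matrix componentwise acts as a diagonal matrix. The symbol $|\cdot|$ is the Euclidean norm, or the Frobenius norm for matrices, and $\|\cdot\|$ is the operator norm.

We define

$$f_\rho=\ln\frac{w_{+\rho}}{w_{-\rho}},\qquad K_\rho=w_{+\rho}+w_{-\rho},\qquad \Lambda_\rho=\frac{w_\rho}{f_\rho},$$

where $\Lambda_\rho$ is the logarithmic mean of $w_{\pm\rho}$. Since $f_\rho=2\,\mathrm{artanh}(w_\rho/K_\rho)$, the entropy production rate satisfies

$$\sigma=\sum_\rho\sigma_\rho,\qquad \sigma_\rho=w_\rho f_\rho=\Lambda_\rho f_\rho^2\ \ge\ \frac{2w_\rho^2}{K_\rho}. \tag{4}$$

With $x_{\min}(t)=\min_jx_j(t)$, the *reduced entropy production* of a time interval $I$ is the dimensionless quantity

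$$\Theta(I)=M^2\int_I\frac{\sigma(t)}{x_{\min}(t)}\,dt. \tag{5}$$

It is additive over adjacent intervals.

### B. Cycle decomposition

We recall the origin of Eq. (1) [6]. Since $f_\rho=\ln(k_{+\rho}/k_{-\rho})-\nu_\rho\cdot\ln x$, the rate $\sigma$ differs from $\sum_\rho w_\rho\ln(k_{+\rho}/k_{-\rho})$ by a total time derivative. This derivative averages to zero on a compact set of positive concentrations, and so does $\dot x$.

The mean rates can therefore be written as $\overline w_\rho=\sum_ce_{\rho c}\mathcal J_c$, using a basis $e_c$ of right null vectors of the stoichiometric matrix. Equation (1) follows with $\mathcal A_c=\sum_\rho e_{\rho c}\ln(k_{+\rho}/k_{-\rho})$.

### C. Time evolution of perturbations

Let $m_\rho=(\nu_\rho^{(+)}+\nu_\rho^{(-)})/2$, so that $|m_\rho|\le M$. A perturbation $\delta x$ of a trajectory obeys

$$\delta\dot x=\sum_\rho\nu_\rho\Big[-\frac{K_\rho}2\,\nu_\rho\cdot\frac{\delta x}x+w_\rho\,m_\rho\cdot\frac{\delta x}x+\sqrt{K_\rho}\,\zeta_\rho\Big]. \tag{6}$$

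For $\zeta=0$, this is the linearization of Eq. (3). A continuous forcing $\zeta(t)$ is included for the later treatment of molecular noise.

Perturbations are measured in units of Poissonian fluctuations, $v=\delta x/\sqrt x$. With $\hat\nu_\rho=\nu_\rho/\sqrt x$ and $\hat m_\rho=m_\rho/\sqrt x$, we have

$$\dot v=\sum_\rho\hat\nu_\rho\Big[-\frac{K_\rho}2\,\hat\nu_\rho\cdot v+w_\rho\,\hat m_\rho\cdot v+\sqrt{K_\rho}\,\zeta_\rho\Big]-\frac{\dot x}{2x}\,v. \tag{7}$$

The quantity $|v|^2$ is the second variation of the free energy used in Ref. [12].

### D. Stationary states

Let $\zeta=0$, and let $P$ be the orthogonal projector onto the span of several solutions of Eq. (7). The logarithm of the volume that they span grows at the rate

$$\sum_\rho\Big[-\frac{K_\rho}2|P\hat\nu_\rho|^2+w_\rho\,\hat m_\rho\cdot P\hat\nu_\rho\Big]-\sum_jP_{jj}\frac{\dot x_j}{2x_j}\ \le\ \frac14\sum_\rho\sigma_\rho|\hat m_\rho|^2-\sum_jP_{jj}\frac{\dot x_j}{2x_j}. \tag{8}$$

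The inequality follows by maximizing each bracket over $P\hat\nu_\rho$ and using Eq. (4). At a stationary state, the last term vanishes. Taking the unstable subspace, we find that the eigenvalues $\lambda$ of the Jacobian satisfy

$$\sum_{\mathrm{Re}\,\lambda>0}\mathrm{Re}\,\lambda\ \le\ \frac{M^2\sigma}{4\,x_{\min}}. \tag{9}$$

In time-dependent regimes, the last term of Eq. (8) is the difficulty. It is linear in the net rates, whereas $\sigma$ is quadratic in them near equilibrium. It can thus exceed $\sigma/x_{\min}$ by an arbitrary factor if some reactions are fast. It is not a total derivative either, because $P$ depends on time. The next section controls it by an argument that is nonlocal in time.

## III. AMPLIFICATION OVER FINITE TIMES

### A. The finite-time bound

Let $\gamma_1\ge\dots\ge\gamma_s$ be the singular values of the linear map $v(0)\mapsto v(t)$ defined by Eq. (7) with $\zeta=0$, and let $\Theta=\Theta([0,t])$. The central result is the following.

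*There is a numerical constant $C$ such that, for every network, every positive trajectory, and every $d=1,\dots,s$,*

$$\ln(\gamma_1\cdots\gamma_d)\ \le\ C\sqrt d\,(1+\ln d)\,\big(\Theta+\sqrt\Theta\big). \tag{10}$$

*Moreover, every solution of Eq. (7) with forcing satisfies*

$$|v(t)|^2\ \le\ e^{C(1+\Theta)}\Big(|v(0)|^2+\int_0^t|\zeta|^2dt'\Big). \tag{11}$$

The proof first treats an interval $I=[t_0,t_1]$ of arbitrary length $T$ on which $\Theta=\Theta(I)$ is below a small numerical constant. Such intervals are put together in Sec. III G. The notation $a\lesssim b$ means $a\le cb$, where $c$ is a numerical constant that may change from line to line.

### B. Variation of the concentrations

Let $\Theta\le1/60$. Suppose provisionally that

$$|\ln x_j(t)-\ln x_j(t')|\le 1/M\qquad\text{for all } j \text{ and all } t,t'\in I. \tag{12}$$

Then each of $w_{\pm\rho}$, $K_\rho$, $\Lambda_\rho$, and $x_{\min}$ varies over $I$ by at most a factor $e$. For $\Lambda_\rho$, this holds because the logarithmic mean is increasing and homogeneous of degree one. In particular, $M^2\int_I\sigma\,dt\le e\,x_I\Theta$, where $x_I=\min_Ix_{\min}$.

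Choose $\tau\in I$ with $T\sigma(\tau)\le\int_I\sigma\,dt$, and consider the relative entropy [13]

$$F(t)=\sum_j\Big[x_j(t)\ln\frac{x_j(t)}{x_j(\tau)}-x_j(t)+x_j(\tau)\Big]\ \ge\ \frac{x_I}2\,|\ln x(t)-\ln x(\tau)|^2 .$$

Its derivative satisfies

$$\dot F=\sum_\rho\Lambda_\rho(t)f_\rho(t)\,[f_\rho(\tau)-f_\rho(t)],\qquad |\dot F|\le\sigma(t)+\sqrt{e\,\sigma(t)\sigma(\tau)}. \tag{13}$$

Integrating from $\tau$ and using the Cauchy-Schwarz inequality gives $F\le(1+\sqrt e)\int_I\sigma\,dt$. As $8e(1+\sqrt e)<58$, we obtain

$$|\ln x(t)-\ln x(t')|^2\le 58\,\Theta/M^2 . \tag{14}$$

This makes the inequality (12) strict. Increasing $t_1$ continuously from $t_0$, we conclude that Eqs. (12) and (14) hold whenever $\Theta\le1/60$.

For a continuously differentiable path $\phi$ on $I$, we define

$$\mathrm{var}(\phi)^2=\sup\sum_i|\phi(\tau_{i+1})-\phi(\tau_i)|^2,\qquad \|\phi\|_{\rm var}=\sup_I|\phi|+\mathrm{var}(\phi),$$

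where the first supremum is over the partitions of $I$. Applying Eq. (14) to each piece of a partition gives $\mathrm{var}(\ln x)\lesssim\sqrt\Theta$.

### C. Half-order time derivative

Functions on $I$ are extended to the real line by reflection at the endpoints, so that they have the period $2T$. They have cosine series $\phi=\sum_n\phi_n\cos\omega_n(t-t_0)$ with $\omega_n=\pi n/T$. We define

$$E(\phi,\psi)=\frac T2\sum_n\omega_n\,\phi_n\cdot\psi_n=\frac{\pi}{16T^2}\iint\frac{[\phi(t)-\phi(t')]\cdot[\psi(t)-\psi(t')]}{\sin^2[\pi(t-t')/2T]}\,dt\,dt', \tag{15}$$

and $[\phi]=E(\phi,\phi)^{1/2}$. The second expression is the Douglas formula [14], with each integral taken over one period. This seminorm measures half a time derivative, and its use for parabolic equations is classical [15,16].

Two properties are needed. First, pointwise inequalities between increments carry over to $E$, because the kernel is positive. Second, if $\dot\phi=Gb$ with a constant matrix $G$, the Parseval and Cauchy-Schwarz relations give

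$$|E(\phi,\psi)|\le\Big(\int_I|b|^2dt\Big)^{1/2}\Big(\int_I|G^{\rm T}\psi|^2dt\Big)^{1/2}. \tag{16}$$

We apply them to $x$ and $\ln x$. The function $\nu_\rho\cdot\ln x$ equals $-f_\rho$ up to a constant, which does not contribute to $E$. Using Eq. (16) for each reaction, we get

$$x_I[\ln x]^2\le E(x,\ln x)\le\sum_\rho\Big(\int_I\Lambda_\rho^2f_\rho^2\,dt\int_If_\rho^2\,dt\Big)^{1/2}\le\sqrt e\int_I\sigma\,dt .$$

The rate constants have cancelled between the two factors. With $q(t)=\ln x(t)-\ln x(t_0)$, we have shown that

$$\|q\|_{\rm var}+[q]\lesssim\sqrt\Theta . \tag{17}$$

Since $|q|\le1$, the same estimate holds for $e^q-1$ and for $h=2\sinh(q/2)$.

### D. Smoothing over the relaxation times

Let $G$ be a constant $s\times r$ matrix and $L=GG^{\rm T}$. Each eigenmode of $L$ is averaged over its own relaxation time by the operator

$$(\mathcal S\phi)(t)=\int_{-\infty}^{\infty}\frac L2\,e^{-L|\tau|}\,\phi(t+\tau)\,d\tau . \tag{18}$$

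For an eigenvalue $\ell>0$, the $n$th cosine coefficient is multiplied by $\ell^2/(\ell^2+\omega_n^2)$. The kernel of $L$ is sent to zero. Hence $d(\mathcal S\phi)/dt=Gp$, with $p=G^{\rm T}L^{+}d(\mathcal S\phi)/dt$ and $L^+$ the pseudoinverse. We claim that

$$\int_I\Big(|G^{\rm T}(\phi-\mathcal S\phi)|^2+|p|^2\Big)dt\ \le\ \frac12[\phi]^2 . \tag{19}$$

Indeed, a squared coefficient enters the left-hand side with the weight $T/2$ times

$$\frac{\ell\omega_n^4+\ell^3\omega_n^2}{(\ell^2+\omega_n^2)^2}=\frac{\ell\omega_n^2}{\ell^2+\omega_n^2}\le\frac{\omega_n}2 .$$

We also need a pointwise bound on $\mathcal S(hv)$, where $h(t)$ is a vector and $v(t)$ is an $s\times d$ matrix. With $\|h\|_*^2=\sum_j\sup_Ih_j^2$, we first have

$$|\mathcal S(hv)(t)|\le\|h\|_*\,\sup_I\|v\| . \tag{20}$$

To prove this, let $R(\tau)$ be the non-negative square root of the kernel in Eq. (18), so that $\int R^2d\tau\le1$. For any matrix $U$ with $|U|=1$, we have $|\mathrm{tr}(U^{\rm T}R^2hv)|\le|RU|\,|Rh|\,\|v\|$. Moreover, $\int|RU|^2d\tau\le1$ and

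$$\int|Rh|^2d\tau=\sum_j\int(R^2)_{jj}\,h_j^2\,d\tau\le\|h\|_*^2 .$$

The Cauchy-Schwarz inequality gives Eq. (20). For $d=1$, the roles of $h$ and $v$ can be exchanged.

To pass from $\|\cdot\|_*$ to $\|\cdot\|_{\rm var}$, we use the bisection argument of Rademacher and Menshov, in the adaptive form used by Christ and Kiselev [17]. Let $\phi$ be a continuously differentiable vector path, and let $\Omega(t)$ be its squared variation over $[t_0,t]$. This function is continuous, and $|\phi(t)-\phi(t')|^2\le\Omega(t)-\Omega(t')$ for $t'<t$.

Take nested partitions of $I$ into $2^m$ pieces, on each of which $\Omega$ increases by $2^{-m}\mathrm{var}(\phi)^2$. Let $\bar\phi_m$ be the step function equal on each piece to the value of $\phi$ at its left end. Put $\phi^{(0)}=\bar\phi_0$ and $\phi^{(m)}=\bar\phi_m-\bar\phi_{m-1}$. For $m\ge1$, the function $\phi^{(m)}$ takes at most $2^{m-1}$ nonzero values, each of squared norm at most $2^{-m}\mathrm{var}(\phi)^2$. Therefore

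$$\phi=\sum_{m\ge0}\phi^{(m)},\qquad \sup_I|\phi^{(m)}|\le2^{-m/2}\|\phi\|_{\rm var},\qquad \|\phi^{(m)}\|_*\le\|\phi\|_{\rm var}, \tag{21}$$

with uniform convergence.

Now let $A$ be the maximum of $\|vu\|_{\rm var}$ over the unit vectors $u\in\mathbb R^d$, so that $\|v(t)\|\le A$. Let $m_0=\lceil\log_2d\rceil$. By Eq. (20), each term $h^{(m)}$ with $m\le m_0$ contributes at most $\|h\|_{\rm var}A$ to $|\mathcal S(hv)|$.

For $m>m_0$, we also decompose each column $v_a$ of $v$. Using the better of the two forms of Eq. (20),

$$|\mathcal S(h^{(m)}v_a^{(n)})|\le2^{-\max(m,n)/2}\,\|h\|_{\rm var}A .$$

The sum of these factors over $n\ge0$ and $m>m_0$ is $\lesssim(1+m_0)2^{-m_0/2}$. The $d$ columns bring a factor $\sqrt d\le2^{m_0/2}$. Altogether,

$$|\mathcal S(hv)(t)|\ \lesssim\ (1+\ln d)\,\|h\|_{\rm var}\,A . \tag{22}$$

The estimates (19) and (22) hold whatever the size and the spectrum of $L$.

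### E. Balance equation for the perturbations

Let $v$ be an $s\times d$ matrix whose columns solve Eq. (7), with $A$ defined as above. We introduce

$$y=e^{q/2}v,\qquad z=e^{-q/2}v,\qquad \chi=y-z=(e^q-1)z=hv . \tag{23}$$

Thus $y=\delta x/\sqrt{x(t_0)}$ and $z=\sqrt{x(t_0)}\,\delta x/x$. Let $G$ be the matrix with the columns $\sqrt{K_\rho(t_0)/2}\;\hat\nu_\rho(t_0)$. Let $\theta$ be the diagonal matrix with the entries $K_\rho(t)/K_\rho(t_0)\in[1/e,e]$. Equation (6) becomes

$$\dot y=G\,(-\theta G^{\rm T}z+g),\qquad g_\rho=\frac{w_\rho\,\hat m_\rho^{\rm T}v+\sqrt{K_\rho}\,\zeta_\rho}{\sqrt{K_\rho(t_0)/2}} . \tag{24}$$

We set

$$D=\frac12\sum_\rho K_\rho|\hat\nu_\rho^{\rm T}v|^2,\qquad \mathcal D=\int_ID\,dt,\qquad \mathcal Q=\Theta A^2+\int_I|\zeta|^2dt .$$

Since $D=(G^{\rm T}z)\cdot\theta(G^{\rm T}z)$, it lies within a factor $e$ of $|G^{\rm T}z|^2$. Equation (4) and $|\hat m_\rho|^2\le M^2/x_{\min}$ give $\int_I|g|^2dt\lesssim\mathcal Q$.

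Applying Eq. (16) to Eq. (24) yields $|E(y,z)|\lesssim\mathcal D+\mathcal Q$. As $[z]^2=E(y,z)-E(\chi,z)$, it follows that

$$[z]^2\lesssim\mathcal D+\mathcal Q+[\chi]^2 .$$

On the other hand, the increments of $\chi$ satisfy

$$|\chi(t)-\chi(t')|\le|e^{q(t)}-1|\,|z(t)-z(t')|+|e^{q(t)}-e^{q(t')}|\,\|z(t')\| .$$

By Eq. (17), this implies $[\chi]\lesssim\sqrt\Theta\,([z]+A)$. For $\Theta$ small enough, these two bounds combine into

$$[\chi]^2\lesssim\Theta\,\mathcal D+\mathcal Q . \tag{25}$$

We now introduce the corrected perturbation

$$\xi=y-\mathcal S\chi=z+(\chi-\mathcal S\chi).$$

Its first form gives $\dot\xi=Gb$ with $b=-\theta G^{\rm T}z+g-p$, where $p$ is associated with $\chi$ as in Sec. III D. Its second form then gives

$$\frac12\frac{d|\xi|^2}{dt}=\big[G^{\rm T}z+G^{\rm T}(\chi-\mathcal S\chi)\big]\cdot b\ \le\ -\frac D2+c\Big(|G^{\rm T}(\chi-\mathcal S\chi)|^2+|g|^2+|p|^2\Big).$$

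The term in $\dot x$ that obstructed Eq. (8) is absent from this balance. We integrate and use Eqs. (19) and (25). For small $\Theta$, the term $c\Theta\mathcal D$ is absorbed, leaving

$$|\xi(t_1)|^2+\frac{\mathcal D}2\ \le\ |\xi(t_0)|^2+c\,\mathcal Q . \tag{26}$$

The same estimates show that $\int_I(|b|^2+|G^{\rm T}\xi|^2)dt\lesssim\mathcal D+\mathcal Q$. Choose $\tau\in I$ with $T|G^{\rm T}\xi(\tau)|^2\le\int_I|G^{\rm T}\xi|^2dt$. Then

$$|\xi(t)-\xi(\tau)|^2=2\int_\tau^tb\cdot\big[G^{\rm T}\xi-G^{\rm T}\xi(\tau)\big]dt'\lesssim\mathcal D+\mathcal Q,$$

so that

$$|\xi(t_1)-\xi(t_0)|^2\lesssim\mathcal D+\mathcal Q . \tag{27}$$

Finally, $v-\xi=(1-e^{q/2})v+\mathcal S(hv)$. Equations (17) and (22) give, everywhere on $I$,

$$|v-\xi|\ \lesssim\ (1+\ln d)\sqrt\Theta\,A . \tag{28}$$

### F. Amplification at small entropy production

We first take $d=1$, so that $A=\|v\|_{\rm var}$, which is finite. Equations (26)-(28) apply to every subinterval of $I$, each with its own $\xi$. The definition of $D$ does not depend on the subinterval, and the variation norm on a subinterval is at most $A$.

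On the subinterval $[t_0,t]$, Eqs. (26) and (28) give

$$|v(t)|^2+\int_{t_0}^tD\,dt'\lesssim|v(t_0)|^2+\int_I|\zeta|^2dt'+\Theta A^2 .$$

On a piece $I_i=[\tau_i,\tau_{i+1}]$ of a partition, Eqs. (27) and (28) give

$$|v(\tau_{i+1})-v(\tau_i)|^2\lesssim\int_{I_i}(D+|\zeta|^2)\,dt+\Theta(I_i)A^2 .$$

The right-hand side is additive over the pieces. Summing and inserting the previous inequality, we find $A^2\lesssim|v(t_0)|^2+\int_I|\zeta|^2dt+\Theta A^2$. Consequently, there is a numerical constant $\Theta_0>0$ such that $\Theta\le\Theta_0$ implies all the preceding estimates, as well as

$$\|v\|_{\rm var}^2\lesssim|v(t_0)|^2+\int_I|\zeta|^2dt . \tag{29}$$

Next, let $d$ be arbitrary and $\zeta=0$. Take as the columns of $v(t_0)$ the $d$ leading right singular vectors of the propagator over $I$. Equation (29), applied to each vector $vu$, gives $A\lesssim1$, hence $\mathcal Q\lesssim\Theta$. Since $|v(t_0)|=\sqrt d$, Eqs. (26) and (28) yield

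$$(\gamma_1^2+\dots+\gamma_d^2)^{1/2}=|v(t_1)|\le\sqrt d+c\,(1+\ln d)\sqrt\Theta .$$

By the inequality between the geometric and arithmetic means,

$$\ln(\gamma_1\cdots\gamma_d)\le d\,\ln\frac{|v(t_1)|}{\sqrt d}\le c\,\sqrt d\,(1+\ln d)\sqrt\Theta . \tag{30}$$

### G. Arbitrary time intervals

An interval with any value of $\Theta$ can be cut into $n=\lfloor\Theta/\Theta_0\rfloor+1$ pieces, each having the reduced entropy production $\Theta/n$. The product of the $d$ largest singular values is submultiplicative. Summing Eq. (30) over the pieces and using $\sqrt{n\Theta}\lesssim\Theta+\sqrt\Theta$ proves Eq. (10). Iterating Eq. (29) over the same pieces proves Eq. (11).

## IV. THERMODYNAMIC COST OF CHAOS

### A. Lyapunov exponents and Kolmogorov-Sinai entropy

Let $\mu$ be an ergodic invariant probability measure of Eq. (3) with compact support in the open positive orthant. Let $x_*>0$ be the smallest concentration on this support. The norms $|v|$ and $|\delta x|$ are equivalent there. The Oseledets and Birkhoff theorems [18] thus give, for almost every initial condition,

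$$\frac1t\ln\gamma_i\to\lambda_i,\qquad \frac\Theta t\to M^2\,\overline{\sigma/x_{\min}} .$$

Equation (10) therefore implies

$$\lambda_1+\dots+\lambda_d\ \le\ C\,M^2\sqrt d\,(1+\ln d)\;\overline{\sigma/x_{\min}} . \tag{31}$$

Since $\overline{\sigma/x_{\min}}\le\overline\sigma/x_*$, the decomposition (1) establishes Eq. (2).

By Ruelle's inequality [18], the Kolmogorov-Sinai entropy $h_{\rm KS}$ is at most the sum of the positive exponents. Suppose that there are $d_+\ge1$ of them. In a volume $V$, where the scarcest species has at least $N_*=Vx_*$ molecules, we obtain in physical units

$$\overline{\frac{d_{\rm i}S}{dt}}\ \ge\ \frac{k_{\rm B}N_*}{CM^2}\,\max\Big\{\lambda_1,\ \frac{h_{\rm KS}}{\sqrt{d_+}\,(1+\ln d_+)}\Big\}. \tag{32}$$

The cost of each unit of information generated by chemical chaos is thus proportional to the number of molecules. The bound holds for physical measures on attractors, and also for unstable periodic orbits and chaotic saddles.

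### B. Stochastic approach

At finite volume, the molecular numbers $X(t)$ follow the Markov jump process of the chemical master equation. The entropy produced along a random path can be evaluated by the quantity $Z(t)$, which sums over the jumps the logarithm of the ratio of the forward and reversed transition rates [6,19].

We use Kurtz's limit theorems [20]. Suppose that $X(0)/V=x(0)+o(V^{-1/2})$, and let $V\to\infty$ on a fixed time interval. Then $X/V$ converges to $x$, and the numbers of reactive events per unit volume converge to $\int w_{\pm\rho}dt$, uniformly in probability. Each jump adds $\pm f_\rho+o(1)$ to $Z$, so that $Z(t)/V\to\int_0^t\sigma\,dt'$ in probability. Moreover, $(X-Vx)/\sqrt V$ converges in law to the solution of Eq. (6) starting from zero, with independent unit white noises $\zeta_\rho$.

Let $\mathcal F(t)$ be the largest eigenvalue of the covariance matrix of $v(t)$ in this Gaussian limit. The diagonal entries of this matrix are the Fano factors of the species, so $\mathcal F$ bounds all of them. It equals the squared norm of the linear map $\zeta\mapsto v(t)$ on square-integrable functions, among which the continuous ones are dense. Equation (11) gives $\ln\mathcal F\le C(1+\Theta)$, whence

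$$\lim_{V\to\infty}\frac{Z(t)}V\ \ge\ \frac{x_*}{CM^2}\,\big[\ln\mathcal F(t)-C\big], \tag{33}$$

where $x_*$ is now the smallest concentration during $[0,t]$. Amplifying molecular noise far beyond the Poissonian level therefore requires a macroscopic entropy production, even in transient regimes. Likewise, Eq. (32) bounds by the mean dissipation the two rates identified in Refs. [7] and [8].

### C. Model of chemical chaos

The reversible network of Refs. [3,6] has three intermediate species, seven cycles, and $M=3$. Consider an ergodic measure as in Sec. IV A with $h_{\rm KS}>0$. One exponent vanishes, and one is negative by Ruelle's inequality for the reversed flow. Hence $d_+=1$, and

$$\sum_{c=1}^7\mathcal A_c\mathcal J_c\ \ge\ \frac{x_*\lambda_1}{9C}\ \ge\ \frac{x_*h_{\rm KS}}{9C}$$

for all positive values of the twenty rate constants.

In Ref. [6], the first cycle is driven against its affinity by the input $\mathcal P=\sum_{c=2}^7\mathcal A_c\mathcal J_c>0$. The efficiency $\eta=-\mathcal A_1\mathcal J_1/\mathcal P$ is bounded there by $\eta\le1$. Since $1-\eta=\overline\sigma/\mathcal P$, we now have

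$$\eta\ \le\ 1-\frac{x_*\lambda_1}{9C\,\mathcal P}. \tag{34}$$

The same bound holds for any network, with $9$ replaced by $M^2$. A chaotic engine can approach the reversible efficiency only if its input per Lyapunov time, $\mathcal P/\lambda_1$, is large compared with $x_*/M^2$.

## V. OPTIMALITY OF THE BOUNDS

### A. Molecularity and concentration

For $M\ge4$, consider the reactions $\emptyset\rightleftharpoons{\rm X}$ and $(M-1){\rm X}\rightleftharpoons M{\rm X}$, with

$$\dot x=(1-\epsilon)-(1+\epsilon)x+(1+\epsilon)x^{M-1}-(1-\epsilon)x^M,\qquad \epsilon=\frac2{M-1}.$$

The stationary state $x=1$ has $\lambda_1=-2+2\epsilon(M-1)=2$ and $\sigma=4\epsilon\ln[(1+\epsilon)/(1-\epsilon)]$. Thus $x\lambda_1/(M^2\sigma)\to1/16$ as $M\to\infty$.

Rescaling time and concentration gives any values to $\sigma$ and $x$ while preserving this ratio. The combination $M^2\sigma/x_{\min}$ in the bound on $\lambda_1$ is therefore optimal up to the constant. Adding an uncoupled abundant species at equilibrium changes neither $\lambda_1$ nor $\sigma$. Hence $x_{\min}$ cannot be replaced by the total concentration.

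### B. Transient amplification

Consider $2{\rm X}_1\rightleftharpoons{\rm X}_2$ with unit rate constants, relaxing from $(1-2\epsilon,1+\epsilon)$ to $(1,1)$ for a small $\epsilon>0$. The whole relaxation has $\Theta=O(\epsilon^2)$.

The quantity $\delta x_1+2\delta x_2$ is conserved, and its largest value for $|v|=1$ is $\sqrt{x_1+4x_2}$. Therefore

$$\gamma_1^2\ \ge\ \frac{5+2\epsilon}{x_1(t)+4x_2(t)}\ \longrightarrow\ 1+\frac{2\epsilon}5 .$$

For $d$ independent copies, we get $\ln(\gamma_1\cdots\gamma_d)\gtrsim d\epsilon\gtrsim\sqrt{d\,\Theta}$ at long times. The term $\sqrt\Theta$ in Eq. (10) is thus necessary, and its dependence on $d$ is optimal up to the logarithm.

### C. Absence of an extensive bound

At stationary states, Eq. (9) bounds the sum of all the positive exponents with a fixed constant. Ruelle obtained a bound of this extensive type for two-dimensional fluids [10]. We show that none holds for time-dependent reactions: *the ratio $x_*\sum_{\lambda_i>0}\lambda_i/\overline\sigma$ is unbounded over the periodic orbits of networks with $M=3$.* The construction drives many units through small equilibration steps [21] with one shared clock.

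*The unit.* In the plane of two concentrations, take the closed polygon with the vertices

$$P_1=(0.1,\,2.1),\quad P_2=(1.1,\,2.1),\quad P_3=(0.1,\,1.1),\quad P_4=(1.1,\,0.1).$$

The sides ending at $P_1,\dots,P_4$ have the directions of the reactions ${\rm X}_1\rightleftharpoons2{\rm X}_2$, $\emptyset\rightleftharpoons{\rm X}_1$, ${\rm X}_1+{\rm X}_2\rightleftharpoons\emptyset$, and ${\rm X}_2\rightleftharpoons{\rm X}_1$. These reactions conserve $\ell_i\cdot x$, with $\ell_1=(2,1)$, $\ell_2=(0,1)$, $\ell_3=(1,-1)$, and $\ell_4=(1,1)$.

Divide each side into $n$ equal steps. To each step assign a reaction of the corresponding type, at equilibrium at the end of the step. Let these $4n$ reactions act in turn, each until equilibrium. The resulting return map fixes $P_4$. The entropy produced in a step is the relative entropy between its ends, which is $O(n^{-2})$, so the total is $O(1/n)$.

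Successive relaxations along one side compose into the last of them. Its derivative is $\delta x\mapsto P_i\ell_i\,(\ell_i\cdot\delta x)/(\ell_i\cdot P_i\ell_i)$. The derivative of the return map therefore has the eigenvalues $0$ and, with $\ell_5=\ell_1$,

$$\prod_{i=1}^4\frac{\ell_{i+1}\cdot P_i\ell_i}{\ell_i\cdot P_i\ell_i}=\frac{21}{25}\,(-1)\Big(-\frac56\Big)\frac{23}{12}=\frac{161}{120}>1.3, \tag{35}$$

independently of $n$. Neither eigenvalue equals one, so the fixed point persists under changes of the map that are small in the $C^1$ norm.

Fix a period $T$ and let each reaction act for the time $T/4n$ at a large but finite rate. The map is $C^1$-close to the previous one, because each relaxation is a one-dimensional flow towards a linearly stable equilibrium. Next, replace the switching functions by continuous, positive, $T$-periodic functions close to them in $L^1$, each multiplying both rate constants of its reaction. The map and the entropy production depend continuously on this change.

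We obtain a periodic orbit with a multiplier above $1.3$, concentrations above $0.05$, and an entropy production $O(1/n)$ per period. These properties survive uniformly small changes of the modulating functions.

*The clock.* The Brusselator has a linearly stable limit cycle [22], which persists when weak reversed reactions are added. This gives a reversible network with $M=3$ and a periodic orbit $\Gamma$, whose period we take as $T$.

Add a species ${\rm Y}$ through reactions ${\rm B}_i\rightleftharpoons{\rm B}_i+{\rm Y}$, where each ${\rm B}_i$ is a species already present or is absent. Let $\beta_i$ be the concentration of ${\rm B}_i$, with $\beta_i=1$ in the latter case. The existing species are unaffected, and the new concentration obeys

$$\dot Y=\kappa\sum_i\beta_i\,(a_i-b_iY)$$

with arbitrary positive constants $\kappa$, $a_i$, and $b_i$. As $\kappa\to\infty$, its periodic solution tends uniformly to $\sum_ia_i\beta_i/\sum_ib_i\beta_i$.

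Consider the positive functions on $\Gamma$ that can be uniformly approximated by repeating this operation. They include the constants and the coordinates. They are closed under positive linear combinations and quotients, hence also under products. In particular, for each point $o\in\Gamma$ they include

$$\psi_o(x)=\prod_j\frac2{x_j/o_j+o_j/x_j},$$

which equals one at $o$ and is smaller elsewhere. For any continuous positive function $\phi$ on $\Gamma$, they thus include the weighted means $\sum_o\phi(o)\psi_o^p/\sum_o\psi_o^p$ over finite sets of points $o$. These means approximate $\phi$ uniformly if the points are dense enough and the integer $p$ is large enough.

Every modulating function of the unit can therefore be approximated by a concentration of the clock. We rescale the concentrations of the clock so that they all exceed one, adjusting the rate constants accordingly. We then insert these species as catalysts on both sides of the reactions of the unit. The resulting network is autonomous and reversible, with $M=3$.

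*Many units.* Catalysts are not consumed, so one clock can drive $d$ copies of the unit. The corresponding periodic orbit has $x_*\ge0.05$ and at least $d$ exponents above $(\ln1.3)/T$. Its entropy production is

$$\overline\sigma=\overline\sigma_{\rm clock}+O\big(d/(nT)\big),$$

where $\overline\sigma_{\rm clock}$ does not depend on $d$. For $d$ large, the ratio $x_*\sum_{\lambda_i>0}\lambda_i/\overline\sigma$ is at least a constant times $n$. Since $n$ is arbitrary, the claim follows. A factor growing with $d$ is thus unavoidable in Eqs. (2) and (31).

## VI. CONCLUSION

The cycle decomposition expresses the mean entropy production of chemical chaos in terms of affinities and rates. The present results show that this sum also limits the instability of the dynamics. Over any time interval, the amplification of perturbations and of molecular noise is at most exponential in the entropy produced per molecule of the scarcest species. At long times, this gives the strengthened second law (2), the cost (32) of information generation, and the efficiency bound (34). These inequalities hold for every reversible mass-action network, uniformly in its rate constants and its size.

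The bound on the largest exponent is optimal in its dependence on entropy production, concentration, and molecularity. For sums of exponents, stationary and time-dependent regimes differ: an extensive bound holds in the former and fails in the latter.

Three questions remain open. First, the constant $C$ has not been evaluated, and the proof would give a large value, so the time-dependent bounds are scaling laws rather than numerical estimates. Second, the exact growth with $d$ of the best factor in Eq. (31) is not determined. It is unbounded and at most of order $\sqrt d\,\ln d$. Third, the example of Sec. V C uses unstable periodic orbits, and it does not decide whether the Kolmogorov-Sinai entropy itself obeys an extensive bound.
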